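# A short proof that the two-player Honey-Bee game is PSPACE-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fleischer and Woeginger proved that the two-player Honey-Bee game is PSPACE-complete with four or more colors. We give a short proof in which the players race to a single node and truth values are encoded by the timing of a single color. A small variation proves PSPACE-completeness on series-parallel graphs with five or more colors.

## 1. The game and the results

Honey-Bee is played on a connected graph with an odd number of nodes. Each node has one of $k$ colors, and adjacent nodes may have the same color. Players A and B initially own distinct start nodes $a$ and $b$, and all other nodes are *free*.

In each *round*, first A and then B calls a color. A player who calls $c$ conquers every free node of color $c$ that is adjacent to his territory or joined to it through nodes of color $c$. There are three rules.

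- **R1.** A player may not call the color his opponent has just called.
- **R2.** A player may not repeat his own previous call.
- **R3.** A player must enlarge his territory if R1 and R2 permit it.

The first player to own more than half of the nodes wins. The problem is to decide whether A can force a win.

**Theorem 1** (Fleischer and Woeginger [1, Theorem 4.4]). *For every $k\ge4$, this problem is PSPACE-complete.*

**Previous work.** The bound on $k$ is optimal, since with three colors R1 and R2 determine every call after the first round. Fleischer and Woeginger also showed that the game is polynomial-time solvable on outerplanar graphs and NP-hard on series-parallel graphs with four colors. They left open whether the series-parallel case is in NP. Other work on flooding games, such as [2, 3, 4], concerns one-player versions, and I know of no other proof of Theorem 1.

The proof in [1] reduces from quantified Boolean formulas. The players move along two chains of variable gadgets. Waiting gadgets connect both chains to one "honey pot" (a large monochromatic set) per clause, and two larger pots punish a player who leaves the intended course of play. That proof must exclude shortcuts through the clauses, show that blocking moves do not pay, and balance the pot sizes against the nodes whose final owner is uncertain.

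**What is new.** Our reduction has one pot and one building block, and the players cannot reach a common node except by winning. No deviation has to be punished, because each of our two strategies works directly against arbitrary calls of the opponent. Sections 2 and 3 contain the whole proof, including membership in PSPACE.

Section 4, which is not needed for Theorem 1, adapts the proof to give a result that appears to be new.

**Theorem 2.** *For every $k\ge5$, the problem is PSPACE-complete on series-parallel graphs, that is, graphs with no $K_4$ minor.*

The source problem, the race to a honey pot, and the use of R1 to pass information between the players are taken from [1]. Reading colored paths as words is familiar from the supersequence reductions in [1, 2].

The only result we use without proof is the PSPACE-completeness of **QBF** [5, 6]: decide whether
$$\Phi=Q_1x_1\cdots Q_nx_n\;(C_1\wedge\dots\wedge C_m)$$
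is true, where $Q_i\in\{\exists,\forall\}$ and each clause $C_j$ is a disjunction of literals. We may assume that $m,n\ge1$ and that no clause contains a variable twice. As usual, we view $\Phi$ as a game in which an existential and a universal player set their variables in order. If $\Phi$ is true, the existential player can ensure that all clauses are satisfied. If it is false, the universal player can ensure that some clause is falsified.

## 2. Three facts about the rules

Say that a color is *allowed* if R1 and R2 permit it, that is, if it differs from the last two calls of the game. Fix one color and name it *red*. The following facts concern only R1 and R2.

**Avoid.** *Some non-red color is always allowed.*

There are at least three non-red colors, and at most two are excluded.

**Insist.** *If a player's last call was not $c$, then $c$ is allowed on at least one of his next two turns.*

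If $c$ is not allowed on the first turn, the opponent has just called it. The next two calls then differ from $c$, so $c$ is allowed on the second turn.

**Veto.** *For any $t\ge2$, A can use his calls in rounds $t-1$ and $t$ to prevent B from calling red in round $t$.*

A avoids red in round $t-1$, and calls red in round $t$ if it is allowed. If it is allowed, R1 stops B. If it is not, then B called red in round $t-1$, and R2 stops him.

## 3. Proof of Theorem 1

### Membership in PSPACE

While the game is undecided, some free node, of color $c$ say, is adjacent to some player's territory. Suppose that nothing is conquered in the next three rounds. Then this player does not call $c$ in the first of them. By Insist, $c$ is allowed for him in one of the other two, and R3 forces him to conquer something, a contradiction.

So the game on a graph $(V,E)$ lasts at most $3|V|$ rounds, and depth-first search of the game tree decides it in polynomial space.

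### The construction

Given $\Phi$, put $T=3n+1$. An ordered pair of distinct colors gives the variable $x_i$ a *value* according to this table.

| | (red, non-red) | (non-red, red) | (non-red, non-red) |
|---|---|---|---|
| $x_i$ existential | true | false | undefined |
| $x_i$ universal | true | true | false |

A literal whose variable is undefined is neither true nor false. In a play of the game, the *recorded value* of $x_i$ is the value given by **B's calls in rounds $3i-1$ and $3i$**.

A *track of length $\ell$* is a graph with layers $0,1,\dots,\ell$. Layers $0$ and $\ell$, its ends, are single red nodes. Every other layer has one node of each of the $k$ colors. Two nodes are adjacent exactly when they lie in consecutive layers and have different colors.

Take three red nodes $a,b,h$ and add the following. The tracks share only their ends.

1. **Clocks.** Add a track of length $T+2$ from $a$ to $h$, and another from $b$ to $h$.
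2. **Clauses.** For each clause, add a track of length $T+1$ from $b$ to $h$. For each literal of the clause, with variable $x_i$ say, keep only those edges from layer $3i-1$ to layer $3i$ whose color pair makes the literal false.
3. **Pot.** If there are $N$ nodes so far, attach $N+1$ red leaves to $h$.

The graph has $2N+1=O(kmn)$ nodes and can be built in polynomial time. It is connected, because two consecutive full layers with no deleted edges form a connected graph, and each literal keeps at least one edge.

Whoever conquers $h$ also conquers its leaves and wins at once. Nobody can win earlier. Until then the players are confined to different components of the graph with $h$ removed.

### The race

Apart from the pot, adjacent nodes have different colors, so a call advances a player by at most one layer. By induction on $t$, the following holds as long as $h$ is free.

> $(*)$ After $t$ calls, a player owns no node beyond layer $t$. He owns a node $v$ in layer $t$ of one of his tracks exactly when his calls are the successive colors of a path from his start node through layers $1,\dots,t$ to $v$.

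In round 1, R3 makes both players call a non-red color. In rounds $2,\dots,T+1$, every allowed call advances the caller along his clock, since it differs from his previous call. Thus R3 imposes no restriction in these rounds, and we may use Avoid, Insist and Veto freely.

Say that a player *arrives* when he first owns a neighbor of $h$.

**Lemma.** *The first player to arrive can force a win.*

*Proof.* He arrives by a non-red call. His opponent has not arrived, so the reply does not conquer $h$. If the reply is non-red, the player calls red and wins. If the reply is red, the next two calls are non-red by R1 and R2, and then the player calls red and wins. ∎

By $(*)$, A cannot arrive before round $T+1$, and any non-red call in that round makes him arrive. B cannot arrive before round $T$, and he arrives in round $T$ exactly when his calls spell a path through some clause track. By construction, this means:

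> $(**)$ B's call in round $T$ is non-red, and the recorded values make every literal of some clause false.

So B can force a win if $(**)$ holds after round $T$, and A can force a win otherwise. It remains to give strategies for the first $T$ rounds. **In each strategy, the player avoids red unless told otherwise.** The variable $x_i$ is handled in rounds $3i-2$, $3i-1$ and $3i$, when all earlier values have been recorded.

### If $\Phi$ is true, A wins

A builds an assignment by following a winning strategy of the existential player.

- If $x_i$ is universal, he adopts its recorded value, which is always defined.
- If $x_i$ is existential, he takes the value prescribed by the strategy. If that value is true, he vetoes round $3i$. If it is false, he vetoes round $3i-1$. By the table, the recorded value is then the prescribed one or is undefined.

The assignment satisfies every clause and agrees with every recorded value that is defined. Hence $(**)$ fails, and A wins.

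### If $\Phi$ is false, B wins

B applies a winning strategy of the universal player to the recorded values.

- If $x_i$ is universal and the strategy prescribes false, he avoids red in all three rounds. This records false.
- In every other case, he avoids red in round $3i-2$ and calls red at his first opportunity in rounds $3i-1$ and $3i$. Such an opportunity exists by Insist. This records true if $x_i$ is universal, and some defined value if $x_i$ is existential.

All recorded values are defined, and the universal ones follow the winning strategy. They therefore falsify some clause. B avoids red in round $T$, so $(**)$ holds, and B wins.

Thus A can force a win exactly when $\Phi$ is true. This proves Theorem 1. ∎

## 4. Series-parallel graphs: proof of Theorem 2

With five colors, each player can have two private colors, and the tracks can be made much thinner. Give A the non-red colors $\alpha_0,\alpha_1$ and B the non-red colors $\beta_0,\beta_1$, with subscripts read modulo 2. Keep $T$, the table, and the red nodes $a,b,h$.

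**Clocks.** A's clock is a path $a,p_1,\dots,p_{T+1},h$, where $p_t$ has color $\alpha_t$. For $2\le t\le T$, it also has a red node $r_t$ adjacent to $p_{t-1}$ and $p_{t+1}$. Both $p_t$ and $r_t$ lie in layer $t$. B's clock is built in the same way from $b$ with the colors $\beta_t$, but is not joined to $h$.

**Clauses.** For each clause take new nodes $q_1,q_4,\dots,q_T$, where $q_t$ has color $\beta_t$ and lies in layer $t$. Add the edges $bq_1$ and $q_Th$. For each $i$, consider the three pairs
$$(\text{red},\beta_{3i}),\qquad(\beta_{3i-1},\text{red}),\qquad(\beta_{3i-1},\beta_{3i}).$$
If the clause has a literal on $x_i$, keep only the pairs that make it false. At least one pair remains. For each remaining pair, join $q_{3i-2}$ to $q_{3i+1}$ by a new path whose two inner nodes have these colors, in order.

**Pot.** Attach one leaf of each unused color to $h$. Then, if there are $N$ nodes so far, attach $N+1$ red leaves to $h$.

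The clause tracks together arise by series and parallel compositions between $b$ and $h$. Apart from its end edges, a clock arises from the edge $p_1p_2$ by successively adding the path $p_{t-1}r_tp_{t+1}p_t$ in parallel to the edge $p_{t-1}p_t$. These pieces and the remaining edges are glued only at cut nodes, so the graph has no $K_4$ minor.

Statement $(*)$ and the Lemma hold with the same proofs. We need one further fact.

**Claim.** *In rounds $1,\dots,T+1$, each player calls only red or one of his private colors.*

*Proof.* We use induction on the calls. Let $t\le T$ be the last layer of his clock in which the player to move owns a node. The non-red node $v$ in layer $t+1$ is free and adjacent to that node.

By induction, the color of $v$ was not the opponent's last call. Nor was it the player's own last call: his node in layer $t$ has a different color, so he would have owned it before that call, and the call would have conquered $v$. Hence the color of $v$ is allowed, and R3 forces him to conquer something. Every free node adjacent to his territory is red or has one of his private colors. ∎

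Now use the strategies of Section 3, where avoiding red in round $t$ means calling $\alpha_t$ for A and $\beta_t$ for B. This call satisfies R1 by the Claim, and R2 because the subscripts alternate. Before arrival, the strategies call red only in rounds $2,\dots,T-1$ and never twice in a row. So each of their calls up to arrival advances along the player's clock and satisfies R3.

If $\Phi$ is false, B's calls spell a path through the track of a falsified clause, and he arrives first, in round $T$.

If $\Phi$ is true, A's vetoes ensure that the recorded values falsify no clause. By $(*)$, B has not arrived after round $T$, and A arrives first, in round $T+1$.

The Lemma completes the proof of Theorem 2. ∎

Consequently, the series-parallel case is not in NP unless NP = PSPACE. We do not settle its complexity for exactly four colors.

## References

[1] R. Fleischer and G. J. Woeginger, An algorithmic analysis of the Honey-Bee game, *Theoretical Computer Science* 452 (2012), 75–87. Preliminary version in FUN 2010. Theorem numbering follows arXiv:1102.3025.

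[2] R. Clifford, M. Jalsenius, A. Montanaro and B. Sach, The complexity of flood filling games, *Theory of Computing Systems* 50 (2012), 72–92.

[3] K. Meeks and A. Scott, The complexity of flood-filling games on graphs, *Discrete Applied Mathematics* 160 (2012), 959–969.

[4] M. Darmüntzel, C. Rosenke and M. Scheibner, Flood-It with Jewelry – Characterizing the game complexity for cograph generalizations, arXiv:2606.23837 (2026).

[5] L. J. Stockmeyer and A. R. Meyer, Word problems requiring exponential time, *Proc. 5th ACM Symposium on Theory of Computing* (1973), 1–9.

[6] M. R. Garey and D. S. Johnson, *Computers and Intractability: A Guide to the Theory of NP-Completeness*, Freeman, 1979.
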